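\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Sp}{sp}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
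\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Intermediate subalgebras for mildly mixing actions]{The intermediate subalgebras of crossed products by mildly mixing actions of abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all von Neumann algebras between $L(G)$ and $L^\infty(X)\rtimes G$ for every mildly mixing action of a countably infinite abelian group $G$, and in particular for Bernoulli shifts. Each is the direct sum of an abelian algebra and countably many factors. These factors correspond bijectively to explicit data: a quotient of the action, an extension of the quotient to a locally compact abelian group in which $G$ is cocompact, and a representation of that group in a corner of $L(G)$. For a single transformation, the intermediate subfactors therefore detect roots and embeddings in flows. The classification extends to asymptotically abelian actions on tracial von Neumann algebras, and it fails for every ergodic action that is not mildly mixing. As an application, we obtain a maximal abelian subalgebra of the hyperfinite $\mathrm{II}_1$ factor that lies in no proper subfactor.
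\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

Galois correspondences have a long history in the theory of von Neumann algebras. For an outer action of a discrete group $G$ on a factor $B$, the algebras between $B$ and $B\rtimes G$ correspond to the subgroups of $G$, see \cite{Cho,ILP}. The algebras containing a Cartan subalgebra of a $\mathrm{II}_1$ factor correspond to subequivalence relations, by work going back to Dye \cite{Dye}. A probability measure preserving action $G\curvearrowright X$ also gives rise to the inclusion
\[L(G)\subset L^\infty(X)\rtimes G,\]
whose intermediate algebras have proved harder to determine. Every quotient $Y$ of $X$ supplies one, namely $L^\infty(Y)\rtimes G$, and the problem is to find all the others.

The relation between quotients and subalgebras was studied by Packer in \cite{Pa2}. Suzuki \cite{Suz} showed that an intermediate algebra comes from a quotient once it contains the crossed product of an essentially free quotient. For icc groups, all intermediate algebras come from quotients if the action is compact and ergodic, by results of Chifan and Das \cite{CD} and Jiang and Skalski \cite{JiS}. Recently, Chifan and Flood \cite{CF} proved the same for weakly compact actions of non-inner amenable groups, and found an action of an icc group for which it fails.

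For abelian groups the answer must look different, since the projections of $L(G)$ already produce further algebras, see \cite{AGG} and \cite[Section~4]{ADJS}. If a free ergodic action has discrete spectrum, then $L(G)$ is a Cartan subalgebra \cite{Pa1} and Dye's correspondence applies. Amrutam, Glasner and Glasner \cite{AGG} classified the intermediate $C^*$-algebras for irrational rotations, and put forward the corresponding questions for von Neumann algebras $L(G)\subset P\subset B\rtimes G$. These classifications rest on expansions in eigenfunctions. A weakly mixing action has no non-constant eigenfunctions, and $L(G)$ is then a singular maximal abelian subalgebra \cite{Nie,Pa1,NS}. To our knowledge, the intermediate algebras had not been determined for any weakly mixing action of an abelian group.

We solve this problem for all mildly mixing actions, a class that contains every mixing action. The coefficient algebra $B$ may be any tracial von Neumann algebra with separable predual on which the action is asymptotically abelian in mean. Two constructions for a transformation $T$ show what the answer has to accommodate. Let $u$ be the unitary implementing $T$, and define its real powers by a branch of the logarithm.
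\begin{enumerate}[(a)]
\item If $T=S^n$, then $\{x\mid S(x)=u^{1/n}xu^{-1/n}\}$ is an intermediate subfactor of index $n$.
\item If $T$ is the time-one map of a flow $(T_r)$, then $\{x\mid T_r(x)=u^rxu^{-r}\text{ for all }r\}$ is an intermediate subfactor that meets $L^\infty(X)$ only in the scalars.
\end{enumerate}
Here $S$ and $T_r$ are extended to the crossed product so as to fix $u$. In general, take an invariant subalgebra $D\subset B$, an abelian group $H$ of automorphisms of $D$ in which the image of $G$ is cocompact, and a representation $v$ of $H$ in a corner $L(G)z$ that extends the canonical representation of $G$ up to scalars. Put
\[P(D,H,v)=\{x\in z(D\rtimes G)z\mid h(x)=v_hxv_h^*\text{ for all }h\in H\}.\]
Our main result, Theorem~\ref{thm:main}, says that every intermediate algebra is the direct sum of a corner of $L(G)$ and countably many factors of this form. With the normalization in Definition~\ref{def:triple}, the data are unique up to multiplying $v$ by a character.

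Section~\ref{sec:commutant} establishes a spectral gap property of $L(G)$. It leads to Theorem~\ref{thm:mild}, which shows that an ergodic action admits such direct sum decompositions if and only if it is mildly mixing. Thus the hypothesis of mild mixing cannot be weakened. In Section~\ref{sec:models} we prove that $P(D,H,v)$ is a factor and that it remembers its data, see Theorem~\ref{thm:models}.

Section~\ref{sec:symmetries} starts from an arbitrary intermediate factor $P$ and compares it with its translates under the dual action. An ergodic average shows that $P$ shares a corner with many of them, see Lemma~\ref{lem:overlap}. These coincidences generate a group $\Gamma$, which the spectral gap forces to be locally isomorphic to $\widehat G$. In Section~\ref{sec:classification} we show that $\Gamma$ is abelian and recover $H$ as its dual. The idea of confronting a deformation with a spectral gap is due to Popa \cite{Pop}, and the description of the $L(G)$-bimodule structure by spectral measures is familiar from \cite{NS}.

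We close with two applications. Corollary~\ref{cor:split} determines, for torsion-free $G$, when all intermediate subfactors come from quotients. Corollary~\ref{cor:chacon} shows that Chacon's transformation yields a maximal abelian subalgebra of the hyperfinite $\mathrm{II}_1$ factor that is contained only in the obvious block diagonal algebras.

\section{Preliminaries and Notations}\label{sec:prelim}

Throughout, $G$ is a countably infinite abelian group and $K\doteq\widehat G$ carries its Haar probability measure. Both groups are written additively. We let $\sigma$ be an ergodic, trace preserving action of $G$ on a von Neumann algebra $B$ with separable predual and faithful normal tracial state $\tau$. Set
\[M\doteq B\rtimes G,\qquad A\doteq L(G)=L^\infty(K),\qquad \CH_0\doteq L^2(B)\ominus\C1,\]
where the canonical unitary $u_g$ is the function $t\mapsto\langle t,g\rangle$. We also write $\tau$ for the canonical trace of $M$, and $\sigma_g$ for $\Ad u_g$ on $M$ and on $L^2(M)$. If $P\subset M$ is a weakly closed $*$-subalgebra, then $E_P\colon M\to P$ is the restriction of the orthogonal projection onto $L^2(P)$. An \emph{intermediate algebra} is a von Neumann algebra $P$ with $A\subset P\subset M$.

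The dual action is given by $\theta_\eta(bu_g)=\langle\eta,g\rangle bu_g$ for $\eta\in K$, so that $\theta_\eta(a)(t)=a(t+\eta)$ for $a\in A$. Since $E_B=\int_K\theta_\eta\,d\eta$, a $\theta$-invariant intermediate algebra $N$ contains the Fourier coefficients $E_B(xu_g^*)$ of its elements. Hence $N=(N\cap B)\rtimes G$.

Fix a F{\o}lner sequence of $G$ and write $\Av_g$ for the limit of the averages along it. The mean ergodic theorem gives $\Av_g\sigma_g(x)=E_A(x)$ in $L^2(M)$. In particular, $A$ is maximal abelian in $M$, and $E_A$ maps every weakly closed $A$-subbimodule of $M$ into itself. The action is \emph{asymptotically abelian in mean} if the F{\o}lner sequence can be chosen so that
\begin{equation}\label{eq:AA}
\Av_g\|[\sigma_g(b),b']\|_2=0\quad\text{for all }b,b'\in B.
\end{equation}
Following Furstenberg and Weiss \cite{FW}, we call it \emph{mildly mixing} if $\xi\in\CH_0$, $g_n\to\infty$ and $\|\sigma_{g_n}\xi-\xi\|_2\to0$ imply $\xi=0$.

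\begin{example}
Condition \eqref{eq:AA} is automatic for $B=L^\infty(X)$, so every mixing probability measure preserving action has both properties. So does the noncommutative Bernoulli shift on $\overline{\bigotimes}_G(B_0,\tau_0)$, for any tracial $(B_0,\tau_0)$ with separable predual.
\end{example}

We shall use mild mixing in the following form.

\begin{lemma}\label{lem:mild}
Let $\sigma$ be mildly mixing and $\xi\in\CH_0$. If $(\sigma_{g_n}\xi)$ converges in norm for some sequence $g_n\to\infty$, then $\xi=0$.
\end{lemma}
\begin{proof}
Choose $m(n)\geq n$ with $g_{m(n)}-g_n\to\infty$. Then $\sigma_{g_{m(n)}-g_n}\xi\to\xi$.
\end{proof}

By the spectral theorem, there are a Borel probability measure $\nu$ on $K$ and an isometric embedding $L^2(B)\subset L^2(K,\nu;\ell^2)$ under which $\sigma_g$ is multiplication by $\langle\cdot,g\rangle$. The map $b\otimes a\mapsto ba$ identifies $L^2(B)\otimes L^2(A)$ with $L^2(M)$. Every $x\in L^2(M)$ thus becomes a square integrable field $\chi\mapsto x(\chi)=(x_j(\chi))_j$ with $x_j(\chi)\in L^2(A)$. For $g\in G$ and $a,a'\in A$ we have
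\begin{equation}\label{eq:spectral}
(\sigma_gx)(\chi)=\langle\chi,g\rangle x(\chi),\qquad (axa')(\chi)=\theta_\chi(a)\,a'\,x(\chi).
\end{equation}
The second formula is checked for $a=u_g$ and extends by normality.

Finally, an \emph{$A$-factor} is a weakly closed $*$-subalgebra $P\subset M$ that is a factor, has a nonzero projection $z\in A$ as its unit, and contains $Az$. Since $Az$ is diffuse and maximal abelian in $zMz$, such a $P$ is of type $\mathrm{II}_1$ and
\begin{equation}\label{eq:irreducible}
P'\cap zMz=\C z.
\end{equation}

\section{The relative commutant of a diffuse subalgebra}\label{sec:commutant}

This section does not use \eqref{eq:AA}. For mixing actions, statements like the next lemma belong to the theory of mixing subalgebras, see \cite{JoS,Jol}. Mild mixing requires a different argument.

\begin{lemma}\label{lem:gap}
Let $\sigma$ be mildly mixing, and let $(a_n)\subset\CU(A)$ converge weakly to $0$. If $x\in M$ satisfies $\|[a_n,x]\|_2\to0$, then $x\in A$.
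\end{lemma}
\begin{proof}
Otherwise we may assume that $E_A(x)=0$ and $\|x\|_2=1$. The formulas $S(a)\doteq E_B(xa)$ and $T(a)\doteq E_B(ax)$ define operators $L^2(A)\to\CH_0$ of Hilbert--Schmidt norm $1$, as one sees on the basis $(u_g)$. A square summable sequence stays square summable when multiplied by a suitable sequence tending to infinity. So we can write $S=C_1S_1$ and $T=C_2T_1$, with $S_1,T_1$ Hilbert--Schmidt and $C_1,C_2$ compact operators on $\CH_0$.

For each $n$, the vectors $e_{n,g}\doteq a_nu_g^*$ form an orthonormal basis of $L^2(A)$. Computing Fourier coefficients gives
\[\|[a_n,x]\|_2^2=\sum_{g}\|Se_{n,g}-\sigma_gTe_{n,g}\|_2^2 .\]
Choose $\varepsilon_n>0$ with $\|[a_n,x]\|_2^2\leq\varepsilon_n\to0$, and put
\[r_{n,g}\doteq\|S_1e_{n,g}\|_2^2+\|T_1e_{n,g}\|_2^2+\varepsilon_n^{-1}\|Se_{n,g}-\sigma_gTe_{n,g}\|_2^2 .\]
Then $\sum_gr_{n,g}\leq\kappa$ for a constant $\kappa$ independent of $n$, whereas $\sum_g\|Se_{n,g}\|_2^2=1$.

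Since $S$ is compact, $Se_{n,g}\to0$ for each fixed $g$. Hence there are finite sets $G_n$ increasing to $G$ with $\sum_{g\notin G_n}\|Se_{n,g}\|_2^2\geq1/2$. It follows that there is $g_n\notin G_n$ with
\[m_n\doteq\|Se_{n,g_n}\|_2>0\quad\text{and}\quad r_{n,g_n}\leq2\kappa m_n^2 .\]
The vectors $\xi_n\doteq Se_{n,g_n}/m_n$ and $\xi_n'\doteq Te_{n,g_n}/m_n$ lie in the images of a fixed ball under $C_1$ and $C_2$. Along a subsequence they converge, say to $\xi$ and $\xi'$. As $\|\xi_n-\sigma_{g_n}\xi_n'\|_2^2\leq2\kappa\varepsilon_n$, we get $\sigma_{g_n}\xi'\to\xi$ along this subsequence. But $\|\xi\|_2=1$, contrary to Lemma~\ref{lem:mild}.
\end{proof}

\begin{corollary}\label{cor:central}
Let $\sigma$ be mildly mixing and let $P$ be an $A$-factor with unit $z$. If $q_n\in Az$ are projections with $\|[q_n,y]\|_2\to0$ for all $y\in P$, then $\tau(q_n)\tau(z-q_n)\to0$.
\end{corollary}
\begin{proof}
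If not, pass to a subsequence with $\tau(q_n)/\tau(z)\to c\in(0,1)$. All weak cluster points of $(q_n)$ are central in $P$, so the symmetries $z-2q_n$ converge weakly to $(1-2c)z$.

Fix $x\in P\setminus A$ and $k\geq1$. Taking $k$ successive limits, we see that $(1-2c)^kz$ is in the weak closure of the products of $k$ of these symmetries with arbitrarily large indices. Hence it is in the weak closure of $\{a\in\CU(Az)\mid\|[a,x]\|_2\leq1/k\}$. As $(1-2c)^k\to0$, there is a weakly null sequence $a_k\in\CU(Az)$ with $\|[a_k,x]\|_2\to0$. For $g_k\to\infty$, the unitaries $a_k+u_{g_k}(1-z)$ contradict Lemma~\ref{lem:gap}.
\end{proof}

\begin{thm}\label{thm:mild}
For an ergodic action $\sigma$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\sigma$ is mildly mixing;
\item every intermediate algebra has the form $Az_0\oplus\bigoplus_iP_i$, for a projection $z_0\in A$ and at most countably many $A$-factors $P_i$;
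\item $A_0'\cap M=A$ for every diffuse von Neumann subalgebra $A_0\subset A$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (i) and let $P$ be intermediate. Its center $Z$ lies in $A$. The minimal projections of $Z$ cut out $A$-factors. Let $z_0$ be the complement of their sum. If $z_0\neq0$, then $Zz_0$ is diffuse and contains a weakly null sequence of unitaries. Adding $u_{g_n}(1-z_0)$ with $g_n\to\infty$, we obtain $Pz_0=Az_0$ from Lemma~\ref{lem:gap}. This proves (ii).

Assume (ii). The center of the intermediate algebra $A_0'\cap M$ contains $A_0$, so it has no minimal projections. Thus $z_0=1$, which is (iii).

Now suppose that (i) fails. Then there are a unit vector $\xi\in\CH_0$ and $g_n\to\infty$ with $\sum_n\|\sigma_{g_n}\xi-\xi\|_2<1$. Let $\mu$ be the spectral measure of $\xi$. Cut $\T$ into four equal half-open arcs, and let $q_{n,1},\dots,q_{n,4}$ be the corresponding spectral projections of $u_{g_n}$. The maps $e_n\colon x\mapsto\sum_iq_{n,i}xq_{n,i}$ are commuting orthogonal projections on $L^2(M)$.

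By \eqref{eq:spectral}, $\|\xi-e_n\xi\|_2^2$ is the $(\mu\times\text{Haar})$-measure of the set of $(\chi,t)$ for which $\langle t,g_n\rangle$ and $\langle t+\chi,g_n\rangle$ lie in different arcs. After a uniformly random rotation, the arcs separate two points $w,w'\in\T$ with probability at most $|w-w'|$. So, for each $n$, we can position the arcs in such a way that
\[\|\xi-e_n\xi\|_2^2\leq\int|\langle\chi,g_n\rangle-1|\,d\mu(\chi)\leq\|\sigma_{g_n}\xi-\xi\|_2 .\]
Then $(\bigwedge_ne_n)\xi$ is nonzero and orthogonal to $L^2(A)$, and it commutes with the von Neumann algebra $A_0$ generated by all $q_{n,i}$. Hence $A_0'\cap M\neq A$.

A minimal projection $r$ of $A_0$ would lie under some $q_{n,i}$ for every $n$. This would give $|\tau(u_{g_n}r)|\geq\tau(r)/\sqrt2$, although $u_{g_n}\to0$ weakly. Therefore $A_0$ is diffuse, and (iii) fails.
\end{proof}

\section{Automorphisms fixing the group von Neumann algebra}\label{sec:models}

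\emph{From now on, $\sigma$ is mildly mixing and satisfies \eqref{eq:AA}.}

Let $D\neq\C$ be a $\sigma$-invariant von Neumann subalgebra of $B$. We write $\Aut(D)$ for the Polish group of its trace preserving automorphisms, with the topology of pointwise $\|\cdot\|_2$-convergence. By mild mixing, some neighbourhood of $\id$ contains $\sigma_g|_D$ for only finitely many $g$. Thus $G\to\Aut(D)$ has finite kernel, and its image $G_D$ is discrete and hence closed. If $h\in\Aut(D)$ commutes with $G_D$, it extends to an automorphism $\widetilde h$ of $D\rtimes G$ that fixes $A$ pointwise.

\begin{definition}\label{def:triple}
An \emph{admissible triple} $(D,H,v)$ consists of
\begin{enumerate}[(a)]
\item a $\sigma$-invariant von Neumann subalgebra $D\neq\C$ of $B$;
\item a closed abelian subgroup $H\subset\Aut(D)$ containing $G_D$, with $H/G_D$ compact; and
\item a strongly continuous homomorphism $v\colon H\to\CU(Az)$, for a nonzero projection $z\in A$, such that $v_{\sigma_g|_D}\in\T u_gz$ for $g\in G$, and $v_h\notin\T z$ for $h\neq\id$.
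\end{enumerate}
Two triples are \emph{equivalent} if they differ only by multiplication of $v$ by a character of $H$. We set
\[P(D,H,v)\doteq\{x\in z(D\rtimes G)z\mid\widetilde h(x)=v_hxv_h^*\text{ for all }h\in H\}.\]
\end{definition}

The automorphisms $\alpha_h\doteq\Ad(v_h^*)\circ\widetilde h$ define an action of the compact abelian group $H/G_D$ on $z(D\rtimes G)z$. They fix $Az$ pointwise, and their fixed point algebra is $P(D,H,v)$. Note that $H$ is locally compact, being locally isomorphic to $H/G_D$. We write $\Sp$ for the Arveson spectrum with respect to $H$, see \cite{Arv}. For an invariant subspace of $D$, it is the support of the spectral measure on the $L^2$-closure of that subspace.

\begin{lemma}\label{lem:spectrum}
Let $(D,H,v)$ be admissible, and let $D_1\subset D$ be an $H$-invariant von Neumann subalgebra on which $H$ acts faithfully. Then $\Sp(W)=\widehat H$ for every nonzero, $H$-invariant, weakly closed right $D_1$-submodule $W\subset D$.
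\end{lemma}
\begin{proof}
For nonzero $x\in W$ and $y\in D_1$, we have $\Av_g\|x\sigma_g(y)\|_2^2=\|x\|_2^2\|y\|_2^2$. So some $x\sigma_g(y)$ is nonzero, and its spectrum lies in the closure of $\Sp(x)+\Sp(y)$. Taking $x$ and $y$ with small spectra yields $\Sp(W)+\Sp(D_1)\subset\Sp(W)$. The case $W=D_1$ shows that the closed symmetric set $\Sp(D_1)$ is a subgroup. Its annihilator is trivial by faithfulness, so it is $\widehat H$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:inner}
Let $k\in\Aut(D)$ commute with $G_D$, and put $N\doteq D\rtimes G$. If $\widetilde k=\Ad a$ on $zNz$ for a nonzero projection $z\in A$ and some $a\in\CU(Az)$, then $k\in G_D$.
\end{lemma}
\begin{proof}
Choose partial isometries $r_i\in N$ with $r_i^*r_i\leq z$ whose range projections add up to the central support of $z$. Then $w\doteq\sum_i\widetilde k(r_i)ar_i^*$ is a nonzero partial isometry, and for $y\in N$,
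\[\widetilde k(y)w=\sum_{i,j}\widetilde k(r_j)\,\widetilde k(r_j^*yr_i)\,ar_i^*=\sum_{i,j}\widetilde k(r_j)\,a\,r_j^*yr_ir_i^*=wy .\]
Taking $y\in A$ shows that $w\in A$, so $w=\sum_gw_gu_g$ with scalars $w_g$. Taking $y=d\in D$ gives $w_gk(d)=w_g\sigma_g(d)$. Hence $k=\sigma_g|_D$ for any $g$ with $w_g\neq0$.
\end{proof}

\begin{thm}\label{thm:models}
Let $(D,H,v)$ be admissible, $P\doteq P(D,H,v)$ and $N\doteq D\rtimes G$.
\begin{enumerate}[(i)]
\item $P$ is an $A$-factor, and the Fourier coefficients of its elements generate $D$.
\item The index of $P$ in the factor $zNz$ is the order of $H/G_D$, finite or infinite. The automorphisms of $zNz$ that fix $P$ pointwise are exactly the $\alpha_h$.
\item Two admissible triples give the same algebra if and only if they are equivalent.
\end{enumerate}
\end{thm}
\begin{proof}
We first describe $L^2(P)$. Let $\pi\colon\widehat H\to K$ be dual to $G\to H$. It is a covering of an open subgroup of $K$, with kernel $\Lambda\doteq\widehat{H/G_D}$. Normalize Haar measure on $\widehat H$ so that $\pi$ is locally measure preserving.

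Write $z=1_I$. By the spectral theorem, $v_h(t)=\langle s(t),h\rangle$ for a Borel map $s\colon I\to\widehat H$. By (c), there is $t_0\in K$ with $\pi(s(t))=t-t_0$ for all $t\in I$, after discarding a null set. So $s$ is a measure preserving bijection onto a Borel set $F$.

Embed $L^2(D)$ in $L^2(\widehat H,\nu_H;\ell^2)$, where $\nu_H$ is the maximal spectral type of $H$. As in \eqref{eq:spectral}, the vectors of $zL^2(N)z$ become functions of $(\zeta,t)\in\widehat H\times K$ that vanish unless $t,t+\pi(\zeta)\in I$. On them, $\alpha_h$ is multiplication by $\langle s(t)+\zeta-s(t+\pi(\zeta)),h\rangle$. Therefore the projection of $L^2(N)$ onto $L^2(P)$ is multiplication by the indicator function of
\begin{equation}\label{eq:Omega}
\Omega\doteq\{(\zeta,t)\in\widehat H\times I\mid s(t)+\zeta\in F\}.
\end{equation}

For (i), let $a$ be central in $P$. Then $a\in Az$, and we regard it as a function on $F$ by means of $s$. Since $a$ commutes with $L^2(P)$, the continuous function
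\[\zeta\mapsto\int_{F\cap(F-\zeta)}|a(f+\zeta)-a(f)|\,df\]
vanishes $\nu_H$-almost everywhere. By Lemma~\ref{lem:spectrum}, $\nu_H$ has full support, so the function vanishes identically. Integration over $\widehat H$ shows that $a$ is constant. Thus $P$ is an $A$-factor.

The von Neumann algebra $D_1$ generated by the Fourier coefficients of $P$ is $H$-invariant, because $\widetilde h(P)=P$. If $h$ is trivial on $D_1$, then $v_h$ commutes with $P$, so $h=\id$ by (c). Let $d\in D$ be orthogonal to $D_1$, with spectral measure $\mu_d$ on $\widehat H$. Then $d\perp P$, and \eqref{eq:Omega} gives $\int|F\cap(F-\zeta)|\,d\mu_d(\zeta)=0$. So $\mu_d$ vanishes on a neighbourhood of $0$ that does not depend on $d$. Lemma~\ref{lem:spectrum} now forces $D\cap\ker E_{D_1}=0$, that is, $D_1=D$.

For (ii), note that $zNz$ is a factor by \eqref{eq:irreducible}, and that the action $\alpha$ of $H/G_D$ is faithful by Lemma~\ref{lem:inner}. The rest is the standard argument for compact abelian groups. The spectral subspaces $Q_\lambda$, $\lambda\in\Lambda$, are weakly closed $P$-bimodules with $Q_\lambda^*Q_\lambda\subset P$ and $Q_\lambda Q_\lambda^*\subset P$. If $Q_\lambda\neq0$, then $eQ_\lambda f\neq0$ for all nonzero projections $e,f$ of the factor $P$. By finiteness, a maximal partial isometry $w_\lambda\in Q_\lambda$ is then unitary, and $Q_\lambda=Pw_\lambda$. The $\lambda$ with $Q_\lambda\neq0$ therefore form a subgroup, which is $\Lambda$ by faithfulness. This gives the index. If $\beta$ fixes $P$ pointwise, then $w_\lambda^*\beta(w_\lambda)$ is a scalar by \eqref{eq:irreducible}. These scalars form a character of $\Lambda$, so $\beta=\alpha_h$ for some $h$.

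For (iii), equivalent triples clearly give the same algebra. Suppose that $P=P(D',H',v')$. Then the units agree, and $D'=D$ by (i). For $h'\in H'$, part (ii) provides $h\in H$ with $\Ad((v'_{h'})^*)\circ\widetilde{h'}=\alpha_h$. Lemma~\ref{lem:inner} gives $h'h^{-1}\in G_D$. Hence $H'\subset H$, and $H'=H$ by symmetry. Finally, $v_h^*v_h'$ commutes with $P$, so it is a scalar.
\end{proof}

\begin{example}\label{ex:flows}
Let $G=\Z$, $K=[0,1)$, $B\neq\C$ and $z=1$. If $\sigma_1=S^n$ with $S\in\Aut(B)$, take $H=\{S^k\mid k\in\Z\}$ and $v_{S^k}(t)=e^{2\pi ikt/n}$. This gives a subfactor of $M$ of index $n$.

If $\sigma_1=T_1$ for a continuous flow $(T_r)$ in $\Aut(B)$, then $r\mapsto T_r$ is injective by Lemma~\ref{lem:mild}, and its image $H=G_B\cdot\{T_r\mid 0\leq r\leq1\}$ is closed. Take $v_{T_r}(t)=e^{2\pi irt}$, so that $F=[0,1)\subset\R$. By \eqref{eq:Omega}, an element of $P\cap B$ has spectrum in $\{0\}$. Hence $P\cap B=\C$, although the Fourier coefficients of $P$ generate $B$. By Ornstein's theorem that Bernoulli shifts embed in flows \cite{Orn}, both constructions apply to the classical Bernoulli shifts.
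\end{example}

\section{Local symmetries of an intermediate factor}\label{sec:symmetries}

Fix an $A$-factor $P$ with unit $z=1_I$. We write $P_\eta\doteq\theta_\eta(P)$, $z_\eta\doteq\theta_\eta(z)$ and $\tau_z\doteq\tau/\tau(z)$. Our aim is to recover from $P$ the map $s$ that appeared in the proof of Theorem~\ref{thm:models}.

\subsection{Common corners}
An \emph{overlap} is a pair $(\eta,p)$, where $\eta\in K$ and $p\in A$ is a projection with $p\leq zz_\eta$ and $pPp=pP_\eta p$. The next lemma produces overlaps from the spectrum of any element of $P$.

\begin{lemma}\label{lem:overlap}
Let $x\in P$. For $\nu$-almost every $\chi$, the support projection of $\sum_j|x_j(\chi)|^2\in L^1(A)$ is a sum of projections $p$ for which $(\chi,p)$ is an overlap.
\end{lemma}
\begin{proof}
We claim that for all $y,y'\in M$ and $\xi,\xi'\in L^2(M)$,
\begin{equation}\label{eq:average}
\Av_g\langle y\,\sigma_g(\xi'),\sigma_g(\xi)\,y'\rangle=\int_K\sum_j\langle\theta_\chi(y)\,\xi'_j(\chi),\xi_j(\chi)\,y'\rangle\,d\nu(\chi).
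\end{equation}
The finite averages on the left and the integral on the right are bounded by $\|y\|\|y'\|\|\xi\|_2\|\xi'\|_2$. We may therefore assume that $\xi=ba$ and $\xi'=b'a'$ with $b,b'\in B$ and $a,a'\in A$. Both sides are then $\|\cdot\|_2$-continuous in $y$, uniformly in the averaging, so we may also assume that $y=du_k$ with $d\in B$. By \eqref{eq:AA} and ergodicity,
\[\Av_g\sigma_g(b^*)\,du_k\,\sigma_g(b')=\Av_gd\,\sigma_g(b^*\sigma_k(b'))\,u_k=\langle\sigma_k(b'),b\rangle\,y .\]
Hence both sides of \eqref{eq:average} equal $\langle\sigma_k(b'),b\rangle\langle ya',ay'\rangle$, as claimed.

Take $\xi=x$ and $\xi'=\sigma_k(x)$. Since $P$ is a $\sigma$-invariant $*$-algebra, the left side of \eqref{eq:average} vanishes whenever one of $y,y'$ lies in $P$ and the other in $\ker E_P$. As $k$ is arbitrary, \eqref{eq:spectral} and the uniqueness theorem for Fourier coefficients of measures give
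\begin{equation}\label{eq:pointwise}
\sum_j\langle\theta_\chi(y)\,x_j(\chi),x_j(\chi)\,y'\rangle=0
\end{equation}
for almost every $\chi$. The expression is separately normal in $y$ and $y'$. By separability, one null set therefore serves for all such pairs. Fix $\chi$ outside it, with $x(\chi)$ square summable and $x(\chi)=zz_\chi x(\chi)$.

Put $r\doteq(\sum_j|x_j(\chi)|^2)^{1/2}$. Partition $\{r>0\}$ into countably many Borel sets on each of which $r$ is bounded away from $0$ and the vector $(x_j(\chi)(t)/r(t))_j$ stays within distance $1/3$ of a fixed unit vector $(\lambda_j)\in\ell^2$. Let $p$ be the indicator function of one of these sets, and put $c_j\doteq px_j(\chi)/r\in A$. On $pMp$, define
\[\Psi(m)\doteq\sum_jc_j^*mc_j,\qquad\Psi'(m)\doteq\sum_jc_jmc_j^* .\]
Both $P$ and $\ker E_P$ are $A$-bimodules, so \eqref{eq:pointwise} remains true with $c_j$ in place of $x_j(\chi)$. Its two cases say that
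\[\Psi(pP_\chi p)\subset pPp\quad\text{and}\quad\Psi'(pPp)\subset pP_\chi p .\]
The column $(c_j)$ and the column $(\lambda_jp)$ are contractions at distance at most $1/3$, and the same holds for the rows. So $\Psi$ and $\Psi'$ are within $2/3$ of the identity in operator norm on $pMp$. They are therefore invertible by Neumann series. They preserve every weakly closed $A$-subbimodule of $pMp$, and hence so do their inverses. Applying the inverses to the two inclusions gives $pPp=pP_\chi p$.
\end{proof}

\subsection{The group generated by the overlaps}
Let $\CG$ be the set of pairs $\gamma=(\eta,Pw)$, where $\eta\in K$ and $w\in M$ satisfies $ww^*=z$, $w^*w=z_\eta$ and $wP_\eta w^*=P$. We write $\pi(\gamma)\doteq\eta$ and $\CL_\gamma\doteq Pw=wP_\eta$, and say that $\gamma$ lies \emph{over} $\eta$. The rules
\[\pi(\gamma\gamma')=\pi(\gamma)+\pi(\gamma'),\qquad\CL_{\gamma\gamma'}=\CL_\gamma\,\theta_{\pi(\gamma)}(\CL_{\gamma'})\]
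make $\CG$ a group, with identity $e=(0,P)$ and $\CL_{\gamma^{-1}}=\theta_{-\pi(\gamma)}(\CL_\gamma^*)$. Since $\CL_\gamma$ is a weakly closed $A$-bimodule, there is a projection $p_\gamma\leq zz_{\pi(\gamma)}$ in $A$ with
\begin{equation}\label{eq:pgamma}
E_A(\CL_\gamma)=\CL_\gamma\cap A=Ap_\gamma .
\end{equation}

\begin{lemma}\label{lem:group}
Let $\gamma,\gamma'\in\CG$ and $\eta\doteq\pi(\gamma)$.
\begin{enumerate}[(i)]
\item If $\gamma\neq\gamma'$ and $\pi(\gamma')=\eta$, then $\CL_\gamma\perp\CL_{\gamma'}$ and $p_\gamma p_{\gamma'}=0$. In particular, $\pi$ has countable fibres.
\item A pair $(\chi,p)$ with $p\neq0$ is an overlap if and only if $p\leq p_\beta$ for some $\beta\in\CG$ over $\chi$.
\item $p_{\gamma^{-1}}=\theta_{-\eta}(p_\gamma)$ and $p_\gamma\theta_\eta(p_{\gamma'})=p_\gamma p_{\gamma\gamma'}$.
\item $\tau(p_{\gamma^{-1}\gamma'})\geq\tau(p_\gamma p_{\gamma'})$ and $\|p_{\gamma\gamma'}-p_\gamma\|_1\leq2\tau(z-p_{\gamma'})$.
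\end{enumerate}
\end{lemma}
\begin{proof}
For (i), write $\CL_\gamma\CL_{\gamma'}^*=Pw$, where $w\in\CU(zMz)\setminus P$ normalizes $P$. Then $w^*E_P(w)$ commutes with $P$, so $E_P(w)\in\C w$ by \eqref{eq:irreducible}. Hence $E_P(w)=0$, and $\tau$ vanishes on $Pw$.

For (ii), any projection $p\in\CL_\beta\cap A$ satisfies $pPp\subset P_\chi$ and $pP_\chi p\subset P$, so it gives an overlap. Conversely, let $(\chi,p)$ be an overlap with $p\neq0$. The units of the $\mathrm{II}_1$ factors $P$ and $P_\chi$ have the same trace. So there are finitely many partial isometries $r_i\in P$ and $r_i'\in P_\chi$ with
\[r_1=r_1'=p,\qquad r_i^*r_i=(r_i')^*r_i'\in pPp,\qquad\sum_ir_ir_i^*=z,\qquad\sum_ir_i'(r_i')^*=z_\chi .\]
Then $w\doteq\sum_ir_i(r_i')^*$ defines an element $(\chi,Pw)$ of $\CG$, and $p=pw\in Pw$.

The first formula in (iii) and the inequality $p_\gamma\theta_\eta(p_{\gamma'})\leq p_{\gamma\gamma'}$ follow from the definitions. Applied to the pair $(\gamma^{-1},\gamma\gamma')$, the inequality gives $p_\gamma p_{\gamma\gamma'}\leq\theta_\eta(p_{\gamma'})$. This proves (iii), and the first part of (iv) follows. Since $p_\gamma\leq z_\eta$, (iii) also yields $\tau(p_\gamma-p_\gamma p_{\gamma\gamma'})\leq\tau(z-p_{\gamma'})$. Adding the same estimate for the pair $(\gamma\gamma',(\gamma')^{-1})$ completes (iv).
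\end{proof}

\begin{lemma}\label{lem:dichotomy}
For each $\varepsilon>0$ there is a neighbourhood $W_\varepsilon$ of $0\in K$ such that every $\gamma\in\pi^{-1}(W_\varepsilon)$ satisfies $\tau_z(p_\gamma)<\varepsilon$ or $\tau_z(p_\gamma)>1-\varepsilon$.
\end{lemma}
\begin{proof}
Let $p\doteq p_\gamma$, $\eta\doteq\pi(\gamma)$ and $y\in P$. Then $y^*p\,\theta_\eta(y)\in\CL_\gamma$, so \eqref{eq:pgamma} gives $\tau((1-p)y^*p\,\theta_\eta(y))=0$. Thus $py(1-p)$ and $p\,\theta_\eta(y)(1-p)$ are orthogonal, and
\[\|py(1-p)\|_2\leq\|y-\theta_\eta(y)\|_2 .\]
The same holds for $y^*$. Consequently $\pi(\gamma_n)\to0$ implies $\|[p_{\gamma_n},y]\|_2\to0$ for all $y\in P$, and Corollary~\ref{cor:central} applies.
\end{proof}

\begin{proposition}\label{prop:local}
There are a symmetric neighbourhood $L$ of $0\in K$ and a map $\ell\colon L\to\CG$ with $\pi\circ\ell=\id$, such that $\ell(\eta+\eta')=\ell(\eta)\ell(\eta')$ whenever $\eta,\eta',\eta+\eta'\in L$, and $\|p_{\ell(\eta)}-z\|_1\to0$ as $\eta\to0$.
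\end{proposition}
\begin{proof}
Fix a compact symmetric neighbourhood $W\subset W_{1/4}$ of $0$. Let $L$ be the set of $\eta\in W$ over which there is some $\gamma$ with $\tau_z(p_\gamma)>3/4$. This $\gamma$ is unique by Lemma~\ref{lem:group}(i), and we call it $\ell(\eta)$. The set $L$ is symmetric and contains $0$. If $\eta,\eta'\in L$, then $\tau_z(p_{\ell(\eta)\ell(\eta')})>1/2$ by Lemma~\ref{lem:group}(iii). Lemma~\ref{lem:dichotomy} now shows that
\begin{equation}\label{eq:localgroup}
(L+L)\cap W\subset L,
\end{equation}
that $\ell$ is multiplicative as stated, and that $p_{\ell(\eta)}\to z$ as $\eta\to0$ within $L$. It remains to prove that $L$ is a neighbourhood of $0$.

First, $L$ is closed. Let $\eta_n\in L$ converge to $\eta$. For large $n$ and $m$ we have $\eta_n-\eta_m\in L$ and $\ell(\eta_n)=\ell(\eta_m)\ell(\eta_n-\eta_m)$. By Lemma~\ref{lem:group}(iv), the projections $p_{\ell(\eta_n)}$ converge strongly to some $p\leq zz_\eta$ with $\tau_z(p)\geq3/4$. For $y\in P$, the conditions $\theta_{-\eta}(pyp)\in P$ and $p\,\theta_\eta(y)p\in P$ hold by passage to the limit. So $(\eta,p)$ is an overlap, and $\eta\in L$ by Lemmas~\ref{lem:group}(ii) and~\ref{lem:dichotomy}.

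Next, a translate of $L$ carries the spectral measure of a nonzero vector in $\CH_0$. Pick $0\neq x\in P$ with $E_A(x)=0$. By Lemmas~\ref{lem:overlap} and~\ref{lem:group}(ii), for almost every $\chi$ with $x(\chi)\neq0$ there is $\gamma_\chi$ over $\chi$ with $p_{\gamma_\chi}\neq0$. By separability, there is a nonzero projection $r\in Az$ such that $\|p_{\gamma_\chi}-r\|_1<\tau(r)/3$ for all $\chi$ in a set $E$ of such points that is not $\nu$-null. We do not need $E$ to be measurable.

Put $\varepsilon\doteq\min\{1/4,\tau_z(r)/3\}$. After intersecting $E$ with a suitable small open set, we may assume that $E-E\subset W\cap W_\varepsilon$. For $\chi_0,\chi\in E$, Lemma~\ref{lem:group}(iv) gives $\tau_z(p_{\gamma_{\chi_0}^{-1}\gamma_\chi})>\varepsilon$, so $\chi-\chi_0\in L$ by Lemma~\ref{lem:dichotomy}. Thus $E\subset\chi_0+L$, and the spectral projection of the closed set $\chi_0+L$ does not annihilate $x\in\CH_0\otimes L^2(A)$. Hence there is $0\neq\xi\in\CH_0$ whose spectral measure is carried by $\chi_0+L$.

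It follows that there is $\varepsilon_0>0$ for which
\begin{equation}\label{eq:finite}
\{g\in G\mid\sup\nolimits_{\eta\in L}|\langle\eta,g\rangle-1|<\varepsilon_0\}\quad\text{is finite}.
\end{equation}
Otherwise we could find $g_n\to\infty$ with $\langle\cdot,g_n\rangle\to1$ uniformly on $L$ and $\langle\chi_0,g_n\rangle$ convergent. Then $\sigma_{g_n}\xi$ would converge, contrary to Lemma~\ref{lem:mild}.

By \eqref{eq:localgroup}, the intersections of $L$ with the neighbourhoods of $0$ form a base at $0$ for a finer group topology on $K$. Call the resulting group $K_1$. If $\eta_n\to\eta$ in $L$, then eventually $\eta_n-\eta\in L$, so the two topologies agree on $L$. Thus $L$ is a compact neighbourhood of $0$ in $K_1$, and $K_1$ is locally compact. The subgroup $G\subset\widehat{K_1}$ separates the points of $K_1$, so it is dense. By \eqref{eq:finite} it is also discrete, and hence closed. Therefore $\widehat{K_1}=G$ is discrete and $K_1$ is compact. The identity map $K_1\to K$ is then a homeomorphism, and $L$ is a neighbourhood of $0$ in $K$.
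\end{proof}

\subsection{A Borel section}
Let $\Gamma\subset\CG$ be the subgroup generated by all $\gamma$ with $p_\gamma\neq0$. From now on, $\pi$ denotes the restriction to $\Gamma$, and $\Lambda$ its countable kernel. We do not yet know that $\Gamma$ is abelian.

Suppose that $p_\gamma\neq0$. As $\eta\to0$, we have
\[p_{\gamma\ell(\eta)}\to p_\gamma\quad\text{and}\quad p_{\ell(\eta)\gamma}\geq p_{\ell(\eta)}\theta_\eta(p_\gamma)\to p_\gamma .\]
So $\gamma\ell(\eta)=\ell(\eta)\gamma$ for small $\eta$, by Lemma~\ref{lem:group}(i). Each element of $\Gamma$ therefore commutes with $\ell(W')$ for some neighbourhood $W'\subset L$ of $0$. It follows that the sets $\ell(W')$ form a base at $e$ for a group topology on $\Gamma$.

In this topology, $\pi$ is a covering of an open subgroup of $K$, and $\Gamma$ is locally compact and second countable. Counting along the fibres of $\pi$ and integrating over $K$ gives a left and right invariant Haar measure on $\Gamma$. By Lemma~\ref{lem:group}(iv), the map $\gamma\mapsto p_\gamma$ is continuous into $L^1(K)$.

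\begin{proposition}\label{prop:section}
After changing $I$ by a null set, there are $t_0\in K$ and a Borel map $s\colon I\to\Gamma$ with $\pi(s(t))=t-t_0$, such that for every $\gamma\in\Gamma$ the projection $p_\gamma$ is the indicator function of
\[\{t\in I\mid t+\pi(\gamma)\in I\text{ and }s(t+\pi(\gamma))=s(t)\gamma\}.\]
\end{proposition}
\begin{proof}
The group $\Gamma$ is a countable disjoint union of Borel sections of $\pi$ over $\pi(\Gamma)$. Along each of them, choose a jointly Borel version of $(\gamma,t)\mapsto p_\gamma(t)$. Using Lemma~\ref{lem:group}(i), we obtain a Borel set $\CR\subset I\times I$ and a Borel map $c\colon\CR\to\Gamma$ with $\pi(c(t,t'))=t'-t$, such that for almost every $\eta$ and all $\gamma$ over $\eta$,
\[p_\gamma=1_{\{t\,\mid\,(t,t+\eta)\in\CR,\ c(t,t+\eta)=\gamma\}} .\]
The set $\CR$ has positive measure by Proposition~\ref{prop:local}. By Lemma~\ref{lem:group}(iii) and Fubini's theorem, almost every triple $(t_0,t,t')$ with $(t_0,t)\in\CR$ has the following property: $(t,t')\in\CR$ if and only if $(t_0,t')\in\CR$, and in that case $c(t_0,t)c(t,t')=c(t_0,t')$.

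Fix $t_0$ such that this holds for almost every $(t,t')$ and such that $J\doteq\{t\mid(t_0,t)\in\CR\}$ has positive measure. Put $s(t)\doteq c(t_0,t)$ for $t\in J$. For almost every $\eta$ and all $\gamma$ over $\eta$, we get
\begin{equation}\label{eq:section}
1_Jp_\gamma=1_{\{t\in J\,\mid\,t+\eta\in J,\ s(t+\eta)=s(t)\gamma\}} .
\end{equation}
The map $s$ is a measure preserving bijection onto a Borel set $F\subset\Gamma$, and the set on the right is $s^{-1}(F\cap F\gamma^{-1})$. Both sides are thus $L^1$-continuous in $\gamma$. They agree on a dense set because $\pi$ is open, so \eqref{eq:section} holds for every $\gamma$.

In particular, $\theta_{\pi(\gamma)}(1-1_J)\,1_J\,p_\gamma=0$ for all $\gamma$. Let $x\in P$. By Lemmas~\ref{lem:overlap} and~\ref{lem:group}(ii), almost every $x(\chi)$ is supported under $\sum_{\pi(\gamma)=\chi}p_\gamma$. Now \eqref{eq:spectral} gives $(1-1_J)x1_J=0$. So $1_J$ is a nonzero central projection of $P$, and $J=I$ up to a null set.
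\end{proof}

\section{Classification of the intermediate subalgebras}\label{sec:classification}

\subsection{Reconstructing the action}
We keep the notation of Section~\ref{sec:symmetries}. Let $N$ be the von Neumann algebra generated by all $P_\eta$. It is $\theta$-invariant, and it contains $A$ because $\bigvee_\eta z_\eta=1$. Hence $N=D\rtimes G$ with $D\doteq N\cap B\neq\C$.

Given a continuous unitary representation $\rho$ of $\Gamma$ on a separable Hilbert space $\fh$, regard $V\doteq\rho\circ s$ as a unitary of $Az\ovt\CB(\fh)$, and put $V_\eta\doteq(\theta_\eta\otimes\id)(V)$. By Proposition~\ref{prop:section}, for every $\eta\in K$,
\begin{equation}\label{eq:transition}
zz_\eta=\sum_{\pi(\gamma)=\eta}p_\gamma,\qquad V^*V_\eta=\sum_{\pi(\gamma)=\eta}p_\gamma\otimes\rho(\gamma).
\end{equation}

\begin{lemma}\label{lem:delta}
There is a normal unital $*$-homomorphism $\delta\colon N\to N\ovt\CB(\fh)$ with
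\[\delta(x)=V_\eta(x\otimes1)V_\eta^*\quad\text{for all }\eta\in K,\ x\in P_\eta .\]
It satisfies $(\tau\otimes\id)\circ\delta=\tau(\cdot)1$, $\delta(a)=a\otimes1$ for $a\in A$, and $\delta(D)\subset D\ovt\CB(\fh)$.
\end{lemma}
\begin{proof}
For a word $y=x_1\cdots x_n$ with specified letters $x_i\in P_{\eta_i}$, let $y^\rho$ be the ordered product of the operators $V_{\eta_i}(x_i\otimes1)V_{\eta_i}^*$. We claim that
\begin{equation}\label{eq:moments}
(E_A\otimes\id)(y^\rho)=E_A(y)\otimes1 .
\end{equation}
As $A$ is abelian, appending the letter $z_{\eta_1}\in P_{\eta_1}$ changes neither side. After translating by $\theta_{-\eta_1}$, we may thus assume that $\eta_1=\eta_n=0$. For each tuple $\vec\gamma=(\gamma_1,\dots,\gamma_{n-1})$ in $\Gamma$ with $\pi(\gamma_i)=\eta_{i+1}-\eta_i$, put $\lambda(\vec\gamma)\doteq\gamma_1\cdots\gamma_{n-1}\in\Lambda$ and
\[y_{\vec\gamma}\doteq x_1\theta_{\eta_1}(p_{\gamma_1})\,x_2\,\theta_{\eta_2}(p_{\gamma_2})\cdots\theta_{\eta_{n-1}}(p_{\gamma_{n-1}})\,x_n\in\CL_{\lambda(\vec\gamma)} .\]
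Inserting \eqref{eq:transition} between consecutive letters gives
\begin{equation}\label{eq:expansion}
y=\sum_{\vec\gamma}y_{\vec\gamma},\qquad y^\rho=V\Bigl(\sum_{\vec\gamma}y_{\vec\gamma}\otimes\rho(\lambda(\vec\gamma))\Bigr)V^*,
\end{equation}
where the rectangular partial sums are bounded and converge strongly. By Lemma~\ref{lem:group}(i), $p_\lambda=0$ for $e\neq\lambda\in\Lambda$. Hence $E_A(y_{\vec\gamma})=0$ unless $\lambda(\vec\gamma)=e$. The left side of \eqref{eq:moments} is therefore $V(E_A(y)\otimes1)V^*$. Since $V$ commutes with $A\otimes1$, this proves the claim.

If a linear combination $\sum_kc_ky_k$ of words vanishes in $N$, then \eqref{eq:moments} gives $(E_A\otimes\id)(Y^*Y)=0$ for $Y\doteq\sum_kc_ky_k^\rho$. So $Y=0$. Thus $y\mapsto y^\rho$ defines a $*$-homomorphism on a weakly dense $*$-subalgebra of $N$. It carries $\tau$ to $\tau\otimes\omega$, for any faithful normal state $\omega$ on $\CB(\fh)$. It is therefore implemented by a unitary between the two GNS spaces, and extends to a normal isomorphism $\delta$ of $N$ onto the weak closure of its image.

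The formula for $(\tau\otimes\id)\circ\delta$ follows from \eqref{eq:moments}. The identity $\delta(a)=a\otimes1$ holds on each $Az_\eta$, and hence on $A$. Finally, $\delta\circ\theta_\eta=(\theta_\eta\otimes\id)\circ\delta$ holds on the generators. So $\delta$ maps the fixed point algebra $D$ into $D\ovt\CB(\fh)$.
\end{proof}

\begin{proposition}\label{prop:abelian}
The group $\Gamma$ is abelian.
\end{proposition}
\begin{proof}
Let $\rho$ be the left regular representation, and let $\delta_{ij}$ be the matrix entries of $\delta$ in an orthonormal basis of $\fh$. By Lemma~\ref{lem:delta}, each $\delta_{ij}$ preserves $D$ and commutes with $\sigma$, and
\[\sum_k\|\delta_{ik}(y)\|_2^2=\|y\|_2^2=\sum_k\|\delta_{kj}(y)\|_2^2\quad\text{for }y\in N .\]
For $b,d\in D$, put $m(b,d)\doteq(\tau\otimes\id)((b\otimes1)\delta(d))\in\CB(\fh)$. Given also $b',d'\in D$, consider
\[\delta_{ij}([d,\sigma_g(d')])=\sum_k\bigl(\delta_{ik}(d)\,\sigma_g(\delta_{kj}(d'))-\sigma_g(\delta_{ik}(d'))\,\delta_{kj}(d)\bigr).\]
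The series converges in $L^1$, uniformly in $g$. Multiply on the left by $b\sigma_g(b')$, apply $\tau$, and average over $g$. The left side gives $0$ by \eqref{eq:AA}. By \eqref{eq:AA} and ergodicity, the right side gives
\[\sum_k\bigl(\tau(b\delta_{ik}(d))\,\tau(b'\delta_{kj}(d'))-\tau(b'\delta_{ik}(d'))\,\tau(b\delta_{kj}(d))\bigr),\]
which is the $(i,j)$ entry of $[m(b,d),m(b',d')]$. As $m(b,d)^*=m(b^*,d^*)$, these operators generate an abelian von Neumann algebra $\CC$.

Let $T\in\CC'$. Then $1\otimes T$ commutes with $\delta(D)$ and $\delta(A)$, and hence with $\delta(P)=V(P\otimes1)V^*$. So $V^*(1\otimes T)V$ commutes with $P\otimes1$, and by \eqref{eq:irreducible} it equals $z\otimes T_0$ for some $T_0\in\CB(\fh)$. In other words,
\[\rho(s(t))^*\,T\,\rho(s(t))=T_0\quad\text{for almost every }t\in I .\]
If $p_\gamma\neq0$, then $s(t+\pi(\gamma))=s(t)\gamma$ on a set of positive measure, so $T_0$ commutes with $\rho(\gamma)$. These $\gamma$ generate $\Gamma$. Hence $T_0\in\rho(\Gamma)'$, and the displayed identity gives $T=T_0$. We conclude that $\rho(\Gamma)\subset\CC$. Since $\rho$ is faithful, $\Gamma$ is abelian.
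\end{proof}

All the ingredients of the classification are now in place.

\begin{thm}\label{thm:main}
Let $G$ be a countably infinite abelian group with a trace preserving action on a tracial von Neumann algebra $B$ with separable predual. Assume that the action is mildly mixing and asymptotically abelian in mean, the latter being automatic for $B=L^\infty(X)$. Then the von Neumann algebras between $L(G)$ and $B\rtimes G$ are exactly the algebras
\[L(G)z_0\oplus\bigoplus_iP(D_i,H_i,v_i),\]
where $z_0,z_1,z_2,\dots$ is a finite or infinite sequence of projections in $L(G)$ with sum $1$, possibly with $z_0=0$, and $(D_i,H_i,v_i)$ is an admissible triple with projection $z_i$ for $i\geq1$. The algebra determines $z_0$, and it determines the triples up to order and equivalence. In particular, the intermediate subfactors correspond bijectively to the equivalence classes of admissible triples with $z=1$.
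\end{thm}
\begin{proof}
The displayed algebras are intermediate. By Theorem~\ref{thm:models}, the $z_i$ with $i\geq1$ are their minimal central projections and the triples are unique. In view of Theorem~\ref{thm:mild}, it remains to show that every $A$-factor $P$ comes from an admissible triple.

Let $\Gamma$, $s$, $N$ and $D$ be as above. For $h\in\widehat\Gamma$, put $v_h\doteq h\circ s\in\CU(Az)$. Lemma~\ref{lem:delta} with $\rho=h$ yields a trace preserving endomorphism $S_h$ of $N$ that equals $\Ad\theta_\eta(v_h)$ on $P_\eta$, fixes $A$ pointwise and preserves $D$. On the generators we see that $h\mapsto S_h$ is multiplicative and pointwise $\|\cdot\|_2$-continuous. It is therefore a continuous action of $\widehat\Gamma$ by automorphisms.

If $v_h$ is a scalar, then $h(\gamma)=1$ whenever $p_\gamma\neq0$, so $h$ is trivial. If $S_h|_D=\id$, then $v_h$ commutes with $P$ and is a scalar. Hence $\widehat\Gamma\to\Aut(D)$ is injective. Let $H$ be its image.

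For $h=\langle\pi(\cdot),g\rangle$ with $g\in G$, we have $v_h=\overline{\langle t_0,g\rangle}\,u_gz$, and so $S_h=\sigma_g|_N$. These characters make up the annihilator $\Lambda^\perp$, since $\Gamma/\Lambda$ is an open subgroup of $K$. The quotient $\widehat\Gamma/\Lambda^\perp=\widehat\Lambda$ is compact. Consequently $H$ is the product of the closed subgroup $G_D$ and a compact set. So $H$ is closed and $H/G_D$ is compact. The open mapping theorem for Polish groups identifies $H$ with $\widehat\Gamma$ topologically. Thus $(D,H,v)$ is admissible, and $P\subset P(D,H,v)$ by construction.

The words with $\eta_1=\eta_n=0$ span a dense subspace of $L^2(zNz)$. By \eqref{eq:expansion}, $L^2(zNz)$ is contained in the orthogonal sum $\bigoplus_{\lambda\in\Lambda}\overline{\CL_\lambda}$, and $\Ad(v_h^*)\circ S_h$ is the restriction of the diagonal unitary $\bigoplus_\lambda h(\lambda)$. By Proposition~\ref{prop:abelian}, the characters of $\Gamma$ separate the points of $\Lambda$. Every element of $P(D,H,v)$ therefore lies in $\overline{\CL_e}=L^2(P)$, and hence in $P$.
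\end{proof}

\begin{remark}
Theorem~\ref{thm:mild} shows that every ergodic action that is not mildly mixing has an intermediate algebra with no decomposition of this kind. We do not classify the intermediate algebras of such actions.
\end{remark}

\subsection{Centralizers and prime transformations}
For an invariant subalgebra $D\neq\C$, let $C_D$ be the centralizer of $G_D$ in $\Aut(D)$. If $G$ is torsion-free, then $G\to G_D$ is injective, and $D\rtimes G=P(D,G_D,u)$ is a factor. The standing assumptions on $\sigma$ remain in force.

\begin{corollary}\label{cor:split}
Let $G$ be torsion-free. Every intermediate subfactor has the form $D\rtimes G$ if and only if, for every invariant $D\neq\C$, the group $C_D/G_D$ has no nontrivial compact subgroup.
\end{corollary}
\begin{proof}
If there are no such subgroups, every admissible triple has $H=G_D$, and Theorem~\ref{thm:main} applies.

Conversely, suppose that $k\in C_D\setminus G_D$ has its image in a compact subgroup of $C_D/G_D$. The closed subgroup $H$ generated by $k$ and $G_D$ is abelian, and $H/G_D$ is compact. The dual map $\widehat H\to K$ is a surjective covering with countable kernel $\Lambda$. Choose a Borel section $s_0$ that is continuous at $0$, with $s_0(0)=0$. Choose also a Borel partition $(K_\lambda)_{\lambda\in\Lambda}$ of $K$ in which each $K_\lambda$ meets each neighbourhood of $0$ in positive measure. Put $v_h(t)\doteq\langle s_0(t)+\lambda,h\rangle$ for $t\in K_\lambda$.

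If $v_h$ is constant, letting $t\to0$ within each $K_\lambda$ shows that $v_h=1$ and $h\in\Lambda^\perp=G_D$. As $v_{\sigma_g|_D}=u_g$, this forces $h=\id$. So $(D,H,v)$ is admissible with $z=1$. Since $H\neq G_D$, Theorem~\ref{thm:models} shows that $P(D,H,v)$ is not the crossed product of any invariant subalgebra of $B$.
\end{proof}

Chacon's transformation $T$ of a non-atomic standard probability space $X$ has minimal self-joinings \cite{dJRS}. Consequently it is ergodic, it has no quotients other than $X$ and a point, and its centralizer consists of its powers, see \cite{Rud,dJRS}.

\begin{corollary}\label{cor:chacon}
The hyperfinite $\mathrm{II}_1$ factor $R$ has a maximal abelian subalgebra $A$ such that the von Neumann algebras between $A$ and $R$ are exactly
\[Az_0\oplus\bigoplus_{i\geq1}z_iRz_i,\]
where $z_0,z_1,\dots\in A$ are projections with sum $1$. In particular, $A$ lies in no proper subfactor of $R$, and neither does a self-adjoint generator of $A$.
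\end{corollary}
\begin{proof}
Take $R=L^\infty(X)\rtimes_T\Z$ and $A=L(\Z)$. We recall why $T$ is mildly mixing. Otherwise, for some $n_k\to\infty$, the functions $f$ with $f\circ T^{n_k}\to f$ would define a nontrivial quotient, which must be $X$. Then $T^{n_k}\to\id$. The closure of the powers of $T$ would be a non-discrete Polish group, and hence an uncountable subgroup of the centralizer. This is impossible.

Every admissible triple has $D=L^\infty(X)$ and $H=G_D$, so that $P(D,H,v)=zRz$. The description now follows from Theorem~\ref{thm:main}, and $R$ is the only factor in the list.
\end{proof}

\begin{thebibliography}{ADJS}

\bibitem[ADJS]{ADJS} T.~Amrutam, A.~Dudko, Y.~Jiang and A.~Skalski, \emph{Invariant von Neumann subalgebras of crossed products and tensor products}, arXiv:2610.19023.

\bibitem[AGG]{AGG} T.~Amrutam, E.~Glasner and Y.~Glasner, \emph{Non-abelian factors for actions of $\mathbb Z$ and other non-$C^*$-simple groups}, arXiv:2306.14278.

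\bibitem[Arv]{Arv} W.~Arveson, \emph{On groups of automorphisms of operator algebras}, J. Funct. Anal. \textbf{15} (1974), 217--243.

\bibitem[CD]{CD} I.~Chifan and S.~Das, \emph{Rigidity results for von Neumann algebras arising from mixing extensions of profinite actions of groups on probability spaces}, arXiv:1903.07143.

\bibitem[CF]{CF} I.~Chifan and Z.~Flood, \emph{Intermediate subalgebras of cross-product von Neumann algebras arising from weakly compact actions}, arXiv:2610.33320.

\bibitem[Cho]{Cho} H.~Choda, \emph{A Galois correspondence in a von Neumann algebra}, T\^ohoku Math. J. \textbf{30} (1978), 491--504.

\bibitem[dJRS]{dJRS} A.~del Junco, M.~Rahe and L.~Swanson, \emph{Chacon's automorphism has minimal self joinings}, J. Analyse Math. \textbf{37} (1980), 276--284.

\bibitem[Dye]{Dye} H.~A.~Dye, \emph{On groups of measure preserving transformations. II}, Amer. J. Math. \textbf{85} (1963), 551--576.

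\bibitem[FW]{FW} H.~Furstenberg and B.~Weiss, \emph{The finite multipliers of infinite ergodic transformations}, Lecture Notes in Math. \textbf{668}, Springer, 1978, 127--132.

\bibitem[ILP]{ILP} M.~Izumi, R.~Longo and S.~Popa, \emph{A Galois correspondence for compact groups of automorphisms of von Neumann algebras with a generalization to Kac algebras}, J. Funct. Anal. \textbf{155} (1998), 25--63.

\bibitem[JiS]{JiS} Y.~Jiang and A.~Skalski, \emph{Maximal subgroups and von Neumann subalgebras with the Haagerup property}, Groups Geom. Dyn. \textbf{15} (2021), 849--892.

\bibitem[Jol]{Jol} P.~Jolissaint, \emph{Maximal injective and mixing masas in group factors}, arXiv:1004.0128.

\bibitem[JoS]{JoS} P.~Jolissaint and Y.~Stalder, \emph{Strongly singular MASA's and mixing actions in finite von Neumann algebras}, arXiv:math/0602158.

\bibitem[NS]{NS} S.~Neshveyev and E.~St{\o}rmer, \emph{Ergodic theory and maximal abelian subalgebras of the hyperfinite factor}, J. Funct. Anal. \textbf{195} (2002), 239--261.

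\bibitem[Nie]{Nie} O.~A.~Nielsen, \emph{Maximal abelian subalgebras of hyperfinite factors. II}, J. Funct. Anal. \textbf{6} (1970), 192--202.

\bibitem[Orn]{Orn} D.~S.~Ornstein, \emph{Ergodic theory, randomness, and dynamical systems}, Yale University Press, 1974.

\bibitem[Pa1]{Pa1} J.~A.~Packer, \emph{Point spectrum of ergodic abelian group actions and the corresponding group-measure factors}, Pacific J. Math. \textbf{119} (1985), 381--405.

\bibitem[Pa2]{Pa2} J.~A.~Packer, \emph{On the embedding of subalgebras corresponding to quotient actions in group-measure factors}, Pacific J. Math. \textbf{119} (1985), 407--443.

\bibitem[Pop]{Pop} S.~Popa, \emph{On the superrigidity of malleable actions with spectral gap}, J. Amer. Math. Soc. \textbf{21} (2008), 981--1000.

\bibitem[Rud]{Rud} D.~J.~Rudolph, \emph{An example of a measure preserving map with minimal self-joinings, and applications}, J. Analyse Math. \textbf{35} (1979), 97--122.

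\bibitem[Suz]{Suz} Y.~Suzuki, \emph{Complete descriptions of intermediate operator algebras by intermediate extensions of dynamical systems}, arXiv:1805.02077.

\end{thebibliography}

\end{document}
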